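# PASSAGE TIMES OF REFLECTED RANDOM WALKS ABOVE GENERAL BOUNDARIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_n=\max_{0\le j\le n}S_j-S_n$, where $S_n$ is a random walk, and let $\tau_b$ be the first time at which $R_n>b_n$. For every nondecreasing boundary $b$, and without moment assumptions, we bound $-\log P(\tau_b>n)$ above and below by a single series in the marginal distributions of the walk, evaluated at $(1\mp\varepsilon)b$. We also prove an exact test for the almost sure finiteness of $\tau_b$, valid for arbitrary boundaries. These results give the exact value of $\limsup R_n/b_n$ and criteria in terms of the step distribution. They also give criteria for the finiteness of moments of passage times above all power law boundaries, a problem raised by Doney and Maller.

## 1. Introduction and preliminary results

Consider a random walk $S_n=X_1+\dots+X_n$, $S_0=0$, whose steps are i.i.d. copies of an r.v. $X$ with c.d.f. $F$. Its reflection in the maximum, and the maximum of that reflection, are

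$$R_n=\max_{0\le j\le n}S_j-S_n,\qquad R_n^*=\max_{0\le j\le n}R_j .$$

For a sequence $b=(b_n)$ of nonnegative numbers put $\tau_b=\min\{n\ge1:R_n>b_n\}$, with $\min\emptyset=\infty$. We write $\tau_\kappa(r)$ when $b_n=rn^\kappa$. *We assume throughout that $0<P(X<0)<1$.*

Doney and Maller [5, Theorem 2.1] proved that $\tau_\kappa(r)<\infty$ a.s. for all $r>0$ if and only if either $E(X^-)^{1/\kappa}=\infty$, or $\kappa\le1$ and $\liminf S_n/n^\kappa=-\infty$ a.s. They built on results for the unreflected walk in [4] and [12]. They also studied $E\tau_\kappa(r)$ for $\kappa=1/2$ and $\kappa=1$, under moment conditions, and asked what happens for other $\kappa$. Savov [14] obtained Lévy process versions, and passage over a high horizontal level is studied in [6]. When $EX>0$, the growth of $R_n^*$ is described by Iglehart [10] for light tails and by Asmussen [1] for subexponential tails.

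Here we drop the restrictions on both the boundary and the distribution. Theorem 2.1 estimates the whole tail of $\tau_b$, and Theorem 2.2 decides exactly when $\tau_b$ is a.s. finite. Theorem 2.3 converts the estimate into conditions on $F$, and Theorem 2.4 deals with moments.

The *drawdown* of a stretch of steps $X_{s+1},\dots,X_t$ is $\max_{s\le i\le j\le t}(S_i-S_j)$. Thus $R_n^*$ is the drawdown of the first $n$ steps. For $s\le t$ we have

$$R_t=\max\Big\{R_s-(S_t-S_s),\ \max_{s\le i\le t}(S_i-S_t)\Big\}.\tag{1.1}$$

So $R_t$ increases with $R_s$ and decreases with each step. We often use *Harris's inequality* [8, 9]: if finitely many events are increasing functions of the same independent r.v.'s, then the probability of their intersection is at least the product of their probabilities.

We begin with a bound on how much $R$ remembers of its past.

**Proposition 1.1.** *Let $1\le M\le N$ and $L=\lfloor N/M\rfloor$. Let $A\in\sigma(X_1,\dots,X_M)$ and $B=\{R_n>b_n\text{ for some }n\in\mathcal N\}$, where $\mathcal N\subset\{N,N+1,\dots\}$. Then*

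$$P(A\cap B)\le P(A)P(B)+\sqrt{P(A)P(B)/L}.\tag{1.2}$$

**Remark.** The model for (1.2) is the theorem of Dembo, Kagan and Shepp [3] that the maximal correlation of $S_M$ and $S_N$ is at most $\sqrt{M/N}$. That theorem rests on the symmetry of $S_N$ in the steps. Since $R_N$ has no such symmetry, we use a rearrangement of the path instead.

## 2. Passage times above general boundaries

For $x>0$ and $n\ge1$ define

$$H(n,x)=-\log P(S_n\ge-x),\qquad g(n,x)=\max_{1\le m\le n}\frac{H(m,x)}{m}.$$

The function $g$ is finite, nondecreasing in $n$ and nonincreasing in $x$. Our main result says that it serves as a hazard rate for $\tau_b$.

**Theorem 2.1.** *For each $\varepsilon\in(0,1)$ there are constants $c,C\in(0,\infty)$, depending only on $\varepsilon$, such that for every $F$, every positive nondecreasing $b$ and every $1\le n\le\infty$,*

$$c\sum_{j=1}^n g\big(j,(1+\varepsilon)b_j\big)\le-\log P(\tau_b>n)\le C\sum_{j=1}^n g\big(j,(1-\varepsilon)b_j\big).\tag{2.1}$$

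*For $n=\infty$ the probability is read as $P(\tau_b=\infty)$.*

**Remarks.** (i) The terms $m=1$ and $m=n$ in $g$ correspond to the two alternatives in the theorem of [5], namely one large negative step and a descent of the whole walk. Intermediate $m$ are also needed. For $N(\mu,1)$ steps with $\mu>0$ and $b_n=r\log n$, the relevant $m$ is about $b_n/\mu$.

(ii) The upper bound in (2.1) fails for $\varepsilon=0$. Take the simple symmetric walk, with $b_n^2=n(2\log\log n+3\log\log\log n)$ for large $n$. Then $P(S_m<-b_n)\le e^{-b_n^2/2m}\le(m/n)e^{-b_n^2/2n}$ for $m\le n$, so $\sum g(n,b_n)<\infty$. Yet $R_n\ge-S_n>b_n$ infinitely often (i.o.), by the Kolmogorov–Erdős test [7].

(iii) So does the lower bound. Take $P(X=0)=p=1-P(X=-1)$ and $b_n=n-\frac12$. Then $P(\tau_b=\infty)=p$. But $g(j,b_j)\ge j^{-1}\log(1/(jp))$, so the series is at least of order $\log^2(1/p)$ as $p\downarrow0$.

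The boundaries which (2.1) leaves undecided are covered by the following test of Wiener type. It needs no monotonicity.

**Theorem 2.2.** *For any nonnegative sequence $b$, put*

$$\Sigma=\sum_{k\ge0}P\big(R_n>b_n\text{ for some }n\in[2^k,2^{k+1})\big).$$

(a) *If $\Sigma=\infty$, then $R_n>b_n$ i.o. a.s., and so $\tau_b<\infty$ a.s.*

(b) *If $\Sigma<\infty$, then $P(R_n>b_n\text{ i.o.})=0$ and $P(\tau_b=\infty)>0$. Moreover, $\Sigma/(8+\Sigma)\le P(\tau_b<\infty)\le\Sigma$.*

**Corollary 2.1.** *For every positive nondecreasing $b$,*

$$\limsup_{n\to\infty}\frac{R_n}{b_n}=r^*:=\inf\Big\{r>0:\sum_{n\ge1}g(n,rb_n)<\infty\Big\}\quad a.s.$$

*Further, $P(\tau_{rb}<\infty)=1$ for $0<r<r^*$, and $P(\tau_{rb}<\infty)<1$ for $r>r^*$.*

For power law boundaries, [5] identifies this upper limit in all cases but one, and in that case gives only bounds. Its exact value there is as follows.

**Corollary 2.2.** *Suppose $1/2<\kappa<1$, $EX=0$ and $E(X^-)^{1/\kappa}<\infty$. Let*

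$$\Phi(\lambda)=E\big(e^{-\lambda X^+}-1+\lambda X^+\big),\qquad\Psi(n,x)=\sup_{\lambda\ge0}\{\lambda x-n\Phi(\lambda)\}.$$

*Then*

$$\limsup_{n\to\infty}\frac{R_n}{n^\kappa}=\inf\Big\{r>0:\sum_{n\ge1}n^{-1}e^{-\Psi(n,rn^\kappa)}<\infty\Big\}\quad a.s.$$

To obtain conditions on $F$ in general, let $X^{(x)}=\max(-x,\min(X,x))$ and $\psi_x(\lambda)=\log Ee^{\lambda X^{(x)}}$. Define

$$h(x)=x^{-2}E(X^{(x)})^2+x^{-1}|EX^{(x)}|,$$

$$I(n,x)=\sup_{\lambda\ge0}\{3\lambda x-n\,\psi_x(-\lambda)^+\},\qquad J(n,x)=\sup_{\lambda\ge0}\{-\lambda x/n-\psi_x(\lambda)\},$$

$$G(n,x)=-\log P(X\ge-x)+h(x)e^{-I(n,x)}+J(n,x).$$

The function $h$ is a variant of the one used by Pruitt [13].

**Theorem 2.3.** *There are absolute constants $c,C\in(0,\infty)$ such that, for all $n\ge1$ and $x>0$,*

$$c\,g(n,5x)\le G(n,x)\le C\,g(n,x/4).\tag{2.2}$$

*Consequently, if $b$ is positive and nondecreasing and $\hat r=\inf\{r>0:\sum G(n,rb_n)<\infty\}$, then $\hat r/4\le r^*\le5\hat r$. In particular, $\tau_{rb}<\infty$ a.s. for all $r>0$ if and only if $\sum G(n,rb_n)=\infty$ for all $r>0$.*

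We turn to moments. For $\kappa,r>0$ put

$$\gamma(r)=\liminf_{n\to\infty}\frac1{\log n}\sum_{j=1}^nG(j,rj^\kappa),\qquad\pi(r)=\sup\{p>0:E\tau_\kappa(r)^p<\infty\},$$

with $\sup\emptyset=0$.

**Theorem 2.4.** *For every $\kappa>0$ we have $c\gamma(8r)\le\pi(r)\le C\gamma(r/10)$, with absolute constants $c,C\in(0,\infty)$. Moreover:*

(a) *If $\gamma\equiv0$, then $E\tau_\kappa(r)^p=\infty$ for all $r,p>0$.*

(b) *If $\gamma\equiv\infty$, then $E\tau_\kappa(r)^p<\infty$ for all $r,p>0$.*

(c) *Otherwise, for each $p>0$ there is an $r_p\in(0,\infty)$ such that $E\tau_\kappa(r)^p$ is finite for $r<r_p$ and infinite for $r>r_p$.*

Thus (b) is the necessary and sufficient condition for $E\tau_\kappa(r)<\infty$ to hold for all $r>0$. When it holds, all moments are finite.

**Remark.** Suppose $X$ is symmetric and $\kappa>1/2$. Then $J=0$, $h(x)=E\min(X^2/x^2,1)$, and $\psi_x(-1/x)\ge h(x)/3$. By convexity, $I(n,x)\le3$ when $nh(x)\ge9$. Hence $e^{-3}(h(x)-9/n)\le G(n,x)\le2h(x)$. Summing, we find that (a), (b) and (c) occur according as

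$$\liminf_{y\to\infty}\frac{E\min(|X|^{1/\kappa},y)}{\log y}$$

is zero, infinite, or neither. By comparison, $\tau_\kappa(r)<\infty$ a.s. for all $r$ needs only $E|X|^{1/\kappa}=\infty$.

Theorem 2.2(c) of [5] states that $E\tau_1(|EX|)=\infty$ when $-\infty<EX<0$ and $E(X^+)^2<\infty$. It is suggested there that the last condition may be unnecessary. It cannot simply be omitted.

**Proposition 2.1.** *There is an $F$ with $EX=-1$ and $E\tau_1(1)<\infty$.*

**Concluding remarks.** Corollary 2.1 gives the exact threshold for a.s. finiteness in terms of the marginals of the walk. At the threshold itself Theorem 2.2 decides, but its terms involve the path over a block of times. We do not obtain the exact value of $r_p$ in Theorem 2.4(c).

## 3. Proofs

**Proof of Proposition 1.1.** First take $A=\{R_M>y\}$ and $B=\{R_N>x\}$, with $x,y\ge0$. Let $\hat S_j=S_{N-j}-S_N$, $0\le j\le N$, which is again a random walk. For $0\le s\le N-M$ let $\sigma_s$ be the first $j\in[1,M]$ with $\hat S_{s+j}-\hat S_s>y$, and let $W_s$ be the event that there is such a $j$. Then $A=W_{N-M}$ and $B=\{\max_j\hat S_j>x\}$.

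On $\{\sigma_{N-M}=t\}$, cut out the $t$ steps of $\hat S$ which follow time $N-M$, and reinsert them after time $s$. This permutation preserves the law and produces a path with $\sigma_s=t$. It cannot lower the maximum of $\hat S$, for three reasons. The values up to time $s$, and from time $N-M+t$ on, are unchanged. Those at times in $(s,N-M]$ reappear, increased by more than $y$. Those at times in $(N-M,N-M+t)$ were smaller than $\hat S_{N-M+t}$.

Summing over $t$ gives $P(A\cap B)\le P(W_s\cap B)$. The events $W_0,W_M,\dots,W_{(L-1)M}$ are independent, each with probability $P(A)$. So, by the Cauchy–Schwarz inequality,

$$P(A\cap B)-P(A)P(B)\le E\Big[\mathbf 1_B\Big(\frac1L\sum_{i=0}^{L-1}\mathbf 1_{W_{iM}}-P(A)\Big)\Big]\le\sqrt{P(A)P(B)/L}.$$

By taking limits, (1.2) holds whenever $A$ and $B$ say that $R_M$ and $R_N$, respectively, lie in upper half-lines, open or closed.

Next take a general $B$. By (1.1), $P(B\mid X_1,\dots,X_N)=f(R_N)$ with $f$ nondecreasing. Apply the case just proved to $\{f(R_N)>u\}$ and integrate over $u\in(0,1)$. The concavity of the square root gives (1.2).

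Finally take a general $A$ with $0<P(A)<1$. We have $P(B\mid X_1,\dots,X_M)=\phi(R_M)$ with $\phi$ nondecreasing. Choose $y$, and a convex combination $\chi$ of $\mathbf 1_{\{R_M>y\}}$ and $\mathbf 1_{\{R_M\ge y\}}$, so that $E\chi=P(A)$. Then $(\chi-\mathbf 1_A)(\phi(R_M)-\phi(y))\ge0$, so $P(A\cap B)\le E[\chi\mathbf 1_B]$. Concavity again gives (1.2). $\square$

**Proof of Theorem 2.1.** Write $\Gamma(n,x)=-\log P(R_n^*\le x)$. Disjoint stretches have independent drawdowns, so $\Gamma$ is superadditive in $n$. Since also $\Gamma(m,x)\ge H(m,x)$ and $\lfloor n/m\rfloor\ge n/(2m)$ for $m\le n$, we get

$$\Gamma(n,x)\ge\tfrac12\,n\,g(n,x).\tag{3.1}$$

The main task is to reverse this inequality. We first show that a small change in $x$ pays for a small change in $n$.

**Lemma 3.1.** *Let $K\ge2$ be an integer and $\beta=1-1/(2K)$. Then*
$$g(n,x)\le Kg\big(\lceil\beta n\rceil,(1-1/K)x\big).$$

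*Proof.* Only indices $m$ with $\lceil\beta n\rceil<m\le n$ need attention. If there is one, then $n\ge2K$ and $m>K$. Cut the first $m$ steps into $K$ stretches of lengths $m_i\ge\lfloor m/K\rfloor\ge m/(2K)$. Omitting each stretch in turn gives $K$ sums whose total is $(K-1)S_m$. If all of them are at least $-(1-1/K)x$, then $S_m\ge-x$. Harris's inequality therefore gives

$$H(m,x)\le\sum_{i=1}^KH\big(m-m_i,(1-1/K)x\big).$$

As $m-m_i\le\beta n$, the lemma follows. $\square$

**Lemma 3.2.** *For $\varepsilon\in(0,1)$ there is a $C$, depending only on $\varepsilon$, such that $\Gamma(n,x)\le Cn\,g(n,(1-\varepsilon)x)$ for all $n\ge1$ and $x>0$.*

*Proof.* Fix an integer $K\ge4$ and put $\delta=1/K$. Constants in this proof depend only on $K$. It is enough to show that

$$\Gamma\big(n,(1+14\delta)x\big)\le Cn\,g\big(n,(1-\delta)x\big).$$

Harris's inequality gives $\Gamma(n,x)\le\sum_{0\le i<j\le n}H(j-i,x)\le n^3g(n,x)$. So we may assume $n\ge2K$.

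Let $\ell_0$ be the largest integer in $[0,n/(2K)]$ with $P(\max_{j\le\ell_0}|S_j|>\delta x)\le1/2$. Put

$$\ell=\max(\ell_0,1),\qquad\nu=\lceil n/\ell\rceil,\qquad N=\nu\ell,\qquad\theta=\ell\,g(N,x).$$

Divide the steps into consecutive *blocks* of length $\ell$. Since $N\le(1+1/(2K))n$, Lemma 3.1 gives $g(N,x)\le Kg(n,(1-\delta)x)$. It therefore suffices to prove

$$\Gamma\big(N,(1+14\delta)x\big)\le C\nu\theta.\tag{3.2}$$

By construction,

$$H(k\ell,x)\le k\theta\quad(1\le k\le\nu),\qquad P(|S_j|\le\delta x)\ge\tfrac12\quad(0\le j<\ell).\tag{3.3}$$

We also claim that

$$P\Big(\max_{i,j\le k\ell}|S_i-S_j|\le2x\Big)\le\big(1-4^{-2K}\big)^{\lfloor k/(4K)\rfloor},\qquad k<\nu.\tag{3.4}$$

If $\ell_0=\lfloor n/(2K)\rfloor$, then $\nu\le4K$ and this is trivial. Otherwise one of $S$ and $-S$ exceeds $\delta x$ within $\ell_0+1\le2\ell$ steps with probability at least $1/4$. By the strong Markov property, it exceeds $2x$ within $4K\ell$ steps with probability at least $4^{-2K}$. This gives (3.4).

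We prove (3.2) separately for $\theta\le\eta$ and $\theta>\eta$, where the constant $\eta>0$ is chosen in the first case.

*Case 1: $\theta\le\eta$.* For $k\le\nu$ let $D_k(y)$ be the event that $S_s-S_t>y$ for some $s<t$ with $0\le s<\ell$ and $(k-1)\ell<t\le k\ell$. We use Ottaviani's argument at both ends of the descent to show that

$$P\big(D_k((1+2\delta)x)\big)\le4P(S_{k\ell}<-x)\le4k\theta.\tag{3.5}$$

Stop at the first $t$ which realises the event. By (3.3), the subsequent increment $S_{k\ell}-S_t$ is at most $\delta x$ with conditional probability at least $1/2$. In that case $S_s-S_{k\ell}>(1+\delta)x$ for some $s<\ell$. The event that the largest such index equals a given $s$ depends only on $X_{s+1},\dots,X_{k\ell}$. Independently of it, $S_s\le\delta x$ with probability at least $1/2$, and then $S_{k\ell}<-x$. This proves the first inequality in (3.5). The second follows from (3.3).

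Put $z=(1+4\delta)x\le2x$. Let $a_k$ be the probability that $D_k(z)$ is realised by a pair $s,t$ which also satisfies

$$S_s-z\le S_u\le S_s\qquad\text{for }s\le u<t.$$

By (3.5), $a_k\le4k\theta$. For $k\ge K+2$ we can do better. Put $d=\lfloor(k-2)/K\rfloor$ and consider $K$ consecutive stretches of $d$ blocks each, starting at time $\ell$. They lie within $[s,t)$, so the walk falls by at most $z$ over their union. Over one of them it therefore falls by at most $\delta z\le2\delta x$. Its range over that stretch is at most $2x$. Deleting the stretch leaves $k-d$ blocks, independent of it, for which $D_{k-d}((1+2\delta)x)$ occurs. So (3.4) and (3.5) give

$$a_k\le4Kk\theta\,\big(1-4^{-2K}\big)^{\lfloor d/(4K)\rfloor}.$$

Hence there are constants $C_1$ and $\rho<1$ with $a_k\le C_1\theta\rho^k$ for all $1\le k\le\nu$.

Let $\tau$ be the first time that $R$ exceeds $z$, and let $u_i=P(\tau>i\ell)$. Suppose that $(i-1)\ell<\tau\le i\ell$, and that the last zero of $R$ before $\tau$ lies in $[(i-k)\ell,(i-k+1)\ell)$. Then $\tau>(i-k)\ell$, and the next $k$ blocks realise the event defining $a_k$. By independence,

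$$u_{i-1}-u_i\le\sum_{k=1}^ia_ku_{i-k},\qquad1\le i\le\nu.$$

Put $\omega=(1+\rho)/2$, $C_2=C_1\sum_{k\ge1}\rho^k\omega^{1-k}$ and $\eta=(1-\omega)/C_2$. If $u_j\ge\omega u_{j-1}$ for all $1\le j<i$, the last display gives

$$u_i\ge(1-C_2\theta)u_{i-1}\ge\omega u_{i-1}.$$

By induction this holds for all $i\le\nu$. Thus $\Gamma(N,z)\le\nu C_2\theta/\omega$, which gives (3.2).

*Case 2: $\theta>\eta$.* Now any positive constant probability is at least $e^{-C\theta}$. Call a block *good* if its drawdown is at most $2\delta x$. This is an increasing event. It has probability at least $1/2$ if $\ell_0\ge1$. If $\ell_0=0$, then $\ell=1$ and

$$e^{-K\theta}\le P(S_K\ge-x)\le KP(X\ge-\delta x).$$

In either case a block is good with probability at least $e^{-C\theta}$.

Let $Y_i$ be the sum over the $i$th block, $\bar Y_i=\min(Y_i,\delta x)$ and $p=P(Y_1>\delta x)$. Let $k$ be the largest integer in $[0,\nu]$ with $2kp\le e^{-k\theta}$. By (3.3),

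$$P(\bar Y_1+\dots+\bar Y_k\ge-x)\ge e^{-k\theta}-kp\ge\tfrac12e^{-k\theta}.$$

Let $\mathcal E$ be the event that this sum is at least $-x$ and the first $k$ blocks are good. Harris's inequality gives $P(\mathcal E)\ge e^{-C(k+1)\theta}$. We deduce that

$$P\big(R^*_{k\ell}\le(1+10\delta)x\big)\ge2^{-k}P(\mathcal E)\ge e^{-C(k+1)\theta}.\tag{3.6}$$

This is trivial for $k=0$. For $k\ge1$ we use a rearrangement of Steinitz type. On $\mathcal E$, subtract from the $\bar Y_i$ their average, which is at least $-x/k$. The resulting numbers have sum zero and modulus at most $3\delta x$. Choose any ordering of the nonnegative ones and any ordering of the negative ones. Merge the two lists, taking a nonnegative term whenever the current sum is negative and a negative term whenever it is positive. All partial sums then lie in $[-3\delta x,3\delta x]$.

If $k_+$ of the numbers are nonnegative, this produces $k_+!(k-k_+)!\ge2^{-k}k!$ distinct orderings of the blocks. In each of them, the sum over any run of whole blocks is at least $-x-6\delta x$. A partial block at either end contributes at least $-2\delta x$. So the drawdown is at most $(1+10\delta)x$. Since $\mathcal E$ and the law of the steps are invariant under permutations of the $k$ blocks, (3.6) follows.

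If $k=\nu$, then (3.6) gives (3.2). If $k<\nu$, then $2(k+1)p>e^{-(k+1)\theta}$. By Harris's inequality, a block is then good and has sum greater than $\delta x$ with probability at least $e^{-C(k+1)\theta}$. Call such a block *rising*.

Define a *cycle* to be $k$ blocks whose joint drawdown is at most $(1+10\delta)x$, followed by $K+10$ rising blocks. A cycle has probability at least $e^{-C(k+1)\theta}$. Suppose $R\le2\delta x$ at the start of a cycle. By (1.1), $R\le(1+12\delta)x$ during its first $k$ blocks. A rising block which starts with $R=y$ keeps $R\le y+2\delta x$, and ends with $R\le\max(y-\delta x,2\delta x)$. Thus $R\le(1+14\delta)x$ throughout the cycle, and $R\le2\delta x$ again at its end. At most $2\nu/(k+1)$ consecutive cycles are needed to cover $[0,N]$, and (3.2) follows. $\square$

We now prove (2.1). We may take $n$ finite, since the case $n=\infty$ follows by a limit. Choose an integer $K\ge2/\varepsilon$, let $\beta$ be as in Lemma 3.1, and put $\alpha=\sqrt\beta$. Define

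$$n_0=1,\qquad N_k=\lfloor n_k/\alpha\rfloor,\qquad n_{k+1}=N_k+1,\qquad m_k=\lceil\alpha n_k\rceil.$$

Then $\lceil\beta N_k\rceil\le m_k\le n_k<m_{k+1}$ and $N_k\le2m_k$. Below, $k$ ranges over the indices with $n_k\le n$.

For the upper bound, note that $\tau_b>n$ if $R^*_{N_k}\le b_{n_k}$ for all these $k$. Harris's inequality, Lemma 3.2 with $\varepsilon/2$, and Lemma 3.1 give

$$-\log P(\tau_b>n)\le\sum_k\Gamma(N_k,b_{n_k})\le C\sum_kN_k\,g\big(m_k,(1-\varepsilon)b_{n_k}\big).$$

The intervals $[m_k,n_k]$ are disjoint, and the $k$th contains at least $(1-\alpha)n_k$ integers $j$. For each such $j$ we have $g(m_k,(1-\varepsilon)b_{n_k})\le g(j,(1-\varepsilon)b_j)$. The upper bound follows.

For the lower bound, Lemma 3.1 and (3.1) give

$$\sum_{j=n_k}^{N_k}g\big(j,(1+\varepsilon)b_j\big)\le N_k\,g\big(N_k,(1+\varepsilon)b_{n_k}\big)\le KN_k\,g(m_k,b_{n_k})\le4K\,\Gamma(m_k,b_{n_k}).$$

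On $\{\tau_b>n\}$, the stretch of $m_k$ steps ending at time $n_k$ has drawdown at most $b_{n_k}$. Fix an integer $d$ with $\alpha^d\le1-\alpha$. Since $n_k-m_k=\lfloor(1-\alpha)n_k\rfloor$, these stretches are disjoint as $k$ runs through a residue class modulo $d$. Hence

$$\sum_k\Gamma(m_k,b_{n_k})\le-d\log P(\tau_b>n),$$

and the lower bound follows. $\square$

**Proof of Theorem 2.2.** Let $A_k$ be the event in the $k$th term of $\Sigma$, and $p_k=P(A_k)$. For $j<k$, Proposition 1.1 with $M=2^{j+1}$ and $N=2^k$ gives

$$\operatorname{Cov}(\mathbf 1_{A_j},\mathbf 1_{A_k})\le2^{-(k-j-1)/2}(p_j+p_k)/2.$$

So, for $Z=\sum_{k=k_0}^{k_1}\mathbf 1_{A_k}$,

$$\operatorname{Var}Z\le\Big(1+\frac2{1-2^{-1/2}}\Big)EZ\le8EZ,$$

and hence $P(Z>0)\ge EZ/(8+EZ)$. Letting $k_1\to\infty$, with $k_0$ arbitrary, proves (a). Taking $k_0=0$ gives the lower bound in (b). The upper bound is the union bound, and the statement about "i.o." is the Borel–Cantelli lemma.

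Finally, each $p_k<1$, because $P(X\ge0)>0$. Harris's inequality therefore gives $P(\tau_b=\infty)\ge\prod_k(1-p_k)>0$ when $\Sigma<\infty$. $\square$

**Proof of Corollary 2.1.** Theorem 2.1, with $n=\infty$ and $\varepsilon$ small, shows that $P(\tau_{rb}=\infty)$ is zero for $r<r^*$ and positive for $r>r^*$. By Theorem 2.2, $P(R_n>rb_n\text{ i.o.})$ is $1$ in the first case and $0$ in the second. $\square$

**Proof of Corollary 2.2.** Let $\Pi_t$ be an independent unit rate Poisson process, and put $U_t=\sum_{i\le\Pi_t}X_i^+-tEX^+$. By the Marcinkiewicz–Zygmund law [2],

$$U_t-S_{\Pi_t}=\sum_{i\le\Pi_t}(X_i^--EX^-)+(\Pi_t-t)EX^+=o(t^\kappa)\quad\text{a.s.}$$

Also $\Pi_t/t\to1$ a.s., and observing $U$ only at integer times changes its drawdown over $[0,n]$ by at most $2EX^+$. So $\limsup R_n/n^\kappa=\limsup R_n^*/n^\kappa$ is unchanged when $S_n$ is replaced by $U_n$. We make this replacement, keeping the original $\Phi$ and $X^+$. Then $Ee^{-\lambda S_n}=e^{n\Phi(\lambda)}$. By Corollary 2.1, it remains to compare the stated series with $\sum g(n,rn^\kappa)$.

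Suppose the stated series converges at $r$, and let $r'>r$. If $(r/r')^{1/(1-\kappa)}n\le j\le n$, then $rj^\kappa\le r'n^\kappa j/n$, so $\Psi(j,rj^\kappa)\le\Psi(n,r'n^\kappa)$. Hence $\Psi(n,r'n^\kappa)\to\infty$.

Since $\Phi(t\lambda)\le t^2\Phi(\lambda)$ for $t\ge1$, we have $\Psi(m,x)\ge(n/m)\Psi(n,x)$ for $m\le n$. When $\Psi(n,x)\ge1$, Chernoff's bound therefore gives $P(S_m<-x)\le(m/n)e^{-\Psi(n,x)}$. Thus $g(n,x)\le2e^{-\Psi(n,x)}/n$, and $\sum g(n,r'n^\kappa)<\infty$.

For the converse we tilt the distribution, as in [11]. Fix $\varepsilon\in(0,1)$ and let $x=rn^\kappa$. On $[0,nEX^+)$ the function $\Psi(n,\cdot)$ is convex and increases continuously from $0$ to $nP(X^+>0)$. So, for large $n$, there is an $x'\in[(1-\varepsilon)x,nEX^+)$ with

$$v:=\Psi(n,x')=\max\{5\varepsilon^{-2},\Psi(n,(1-\varepsilon)x)\}.$$

Let $\lambda$ solve $n\Phi'(\lambda)=x'$, so that $\lambda x'\ge v$, and put $dQ=e^{-\lambda S_n-n\Phi(\lambda)}dP$. Under $Q$, the mean of $S_n$ is $-x'$. Its variance is $n\Phi''(\lambda)\le2v/\lambda^2$, because $u^2e^{-u}\le2(1-e^{-u}-ue^{-u})$ for $u\ge0$. So $Q(|S_n+x'|\le2\sqrt v/\lambda)\ge1/2$.

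On this event $S_n<-(1-\varepsilon)x'$ and $dP/dQ\ge e^{-v-2\sqrt v}\ge e^{-(1+\varepsilon)v}$. By convexity, $(1+\varepsilon)v\le10\varepsilon^{-2}+\Psi(n,x)$. Hence

$$n\,g\big(n,(1-\varepsilon)^2x\big)\ge P\big(S_n<-(1-\varepsilon)^2x\big)\ge\tfrac12e^{-10/\varepsilon^2}e^{-\Psi(n,x)}.$$

So divergence of the stated series at $r$ implies $\sum g(n,(1-\varepsilon)^2rn^\kappa)=\infty$. $\square$

**Proof of Theorem 2.3.** Only (2.2) needs proof; the rest follows from it and Corollary 2.1. Fix $n$ and $x$, and drop them from $h,I,J,\psi$. Let $V_m=\sum_{i\le m}X_i^{(x)}$.

*The left inequality.* Let $m\le n$. If $X_i\ge-x$ for all $i\le m$, then $S_m\ge V_m$. So Harris's inequality gives

$$H(m,5x)\le mH(1,x)-\log P(V_m\ge-5x).\tag{3.7}$$

We have $P(\min_{j\le m}V_j<-x)\le4mh$. This follows from Kolmogorov's inequality if $m|EX^{(x)}|\le x/2$, and is trivial otherwise. At its first passage below $-x$, the walk $V$ is at least $-2x$. Also $P(V_j<-3x)\le e^{-I}$ for $j\le n$, by Chernoff's bound. Thus

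$$P(V_m<-5x)\le4mhe^{-I}.$$

If $4mhe^{-I}\le1/2$, the last term of (3.7) is at most $8mhe^{-I}$, as required.

Otherwise $1\le8mhe^{-I}$, and it suffices to bound that term by $C(1+mJ)$. Since $P(X\ge0)>0$, the supremum defining $J$ is attained at a finite $\lambda$. Let $Q$ make the truncated steps i.i.d., with law tilted by $e^{\lambda y}$. Each then has mean at least $-x/n$ and relative entropy $J$ with respect to its original law.

Put $W=V_m-E_QV_m$ and $s^2=E_QW^2$. If $s\le2x$, Chebyshev's inequality gives $Q(W\ge-4x)\ge3/4$. If $s>2x$, then $E_QW^4\le3s^4+4x^2s^2\le4s^4$, and Hölder's inequality gives $Q(W>0)\ge s^4/(4E_QW^4)\ge1/16$. In both cases $A=\{V_m\ge-5x\}$ has $Q(A)\ge1/16$. The entropy inequality

$$Q(A)\log(1/P(A))\le mJ+\log2$$

now gives the required bound.

*The right inequality.* We treat the three terms of $G$ in turn. The first is $H(1,x)\le g(n,x/4)$.

On $\{R_j^*\le x\}$, the reflected processes of $S$ and $V$ agree up to time $j$. Indeed, no step is below $-x$, and a step of size $x$ or more sends both processes to $0$. In particular, $R_n^*\le x$ implies $V_n\ge-x$. By Chernoff's bound the latter has probability at most $e^{-nJ}$. So Lemma 3.2 gives

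$$nJ\le\Gamma(n,x)\le Cn\,g(n,x/2).$$

For the remaining term, let $T$ be the first time that $|V|>x$. Put $T'=\min(T,n)$, $t=ET'$ and $w=P(T\le n,V_T<-x)$. Wald's identity gives $t|EX^{(x)}|\le2x$. Also

$$EV_{T'}^2=tE(X^{(x)})^2+2EX^{(x)}\,E\sum_{j<T'}V_j,$$

so $tE(X^{(x)})^2\le8x^2$. Thus $th\le10$.

We claim that $e^{-I}\le27w$. We may assume $w<1/27$. Take any $\lambda$ with $e^{\lambda x}\ge3$ and $3we^{2\lambda x}\le1$. If $\psi(-\lambda)>0$, optional stopping gives

$$1=Ee^{-\lambda V_{T'}-T'\psi(-\lambda)}\le e^{-\lambda x}+we^{2\lambda x}+e^{\lambda x-n\psi(-\lambda)}.$$

So, whatever the sign of $\psi(-\lambda)$, we have $n\psi(-\lambda)^+\le\lambda x+\log3$. Hence $e^{-I}\le3e^{-2\lambda x}$. Taking $\lambda$ as large as is allowed proves the claim.

We may now assume $w>0$. Run consecutive independent trials, each lasting for a copy of $T'$. Call a trial a success if $V$ falls by more than $x$ over it, which has probability $w$. By the agreement of the reflected processes noted above, $R$ has exceeded $x$ by the end of the first success. By Wald's identity, that time has mean $t/w$.

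If $n\ge2t/w$, put $m=\lceil2t/w\rceil\le3t/w$. Markov's inequality gives $\Gamma(m,x)\ge\log2$, and superadditivity gives $\Gamma(n,x)\ge nw/(16t)$.

If $n<2t/w$, take $i\le\lceil n/(4t)\rceil$. The first $i-1$ trials all fail, and last at most $n$ steps in total, with probability at least $1-(i-1)w-(i-1)t/n\ge1/4$. Summing over the index $i$ of the first success gives $P(R^*_{2n}>x)\ge nw/(16t)$.

In both cases $\Gamma(2n,x)\ge nw/(16t)$. The drawdown of $2n$ steps is at most the sum of the drawdowns of the two halves, so $\Gamma(2n,x)\le2\Gamma(n,x/2)$. Using Lemma 3.2 once more,

$$he^{-I}\le270\,w/t\le C\,\Gamma(n,x/2)/n\le C\,g(n,x/4).\qquad\square$$

**Proof of Theorem 2.4.** Define $\tilde\gamma$ like $\gamma$, with $g$ in place of $G$. By Markov's inequality and summation of tails,

$$\pi(r)=\liminf_{n\to\infty}\frac{-\log P(\tau_\kappa(r)>n)}{\log n}.$$

Theorems 2.1 and 2.3 therefore give

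$$c\tilde\gamma(2r)\le\pi(r)\le C\tilde\gamma(r/2),\qquad c\tilde\gamma(5r)\le\gamma(r)\le C\tilde\gamma(r/4).$$

The stated bounds on $\pi$ follow, and so do (a) and (b).

Let $L\ge1$ be an integer. If $L(j-1)<i\le Lj$, then $g(i,ri^\kappa)\ge g(j,L^\kappa rj^\kappa)$ by monotonicity. Hence $\tilde\gamma(r)\ge L\tilde\gamma(L^\kappa r)$. In case (c), the nonincreasing function $\tilde\gamma$ is positive somewhere and finite somewhere. So $\tilde\gamma(r)\to\infty$ as $r\downarrow0$, and $\tilde\gamma(r)\to0$ as $r\to\infty$. The same is then true of $\pi$. Since $\tau_\kappa(r)$ is nondecreasing in $r$, (c) follows. $\square$

**Proof of Proposition 2.1.** Take $Z\ge0$ with $P(Z>z)\sim z^{-1}(\log z)^{-3/2}$ as $z\to\infty$, and let $X=Z-EZ-1$. Then $E(Z-t)^+\sim2(\log t)^{-1/2}$.

Put $m=m(t)=\lceil2t\sqrt{\log t}\,\rceil$, and let $Z_i$ be the copies of $Z$ which define the steps. The sum $\sum_{i\le m}(\min(Z_i,t)-EZ)$ has mean asymptotic to $-4t$ and variance $O(t^2/\log t)$. Also $mP(Z>t)=O(1/\log t)$. By Chebyshev's inequality, for large $t$,

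$$P(S_m\ge-m-t)\le C/\log t.$$

Start from a large integer $t_0$ and put $t_{k+1}=t_k+m(t_k)$. If $\tau_1(1)>t_k$, then $S_{t_{i+1}}-S_{t_i}\ge-t_{i+1}$ for all $i<k$. These events are independent, so

$$E\tau_1(1)\le t_0+\sum_{k\ge0}t_{k+1}\prod_{i<k}\frac C{\log t_i}.$$

The ratio of consecutive terms is $O((\log t_k)^{-1/2})$, which tends to $0$. So the series converges. $\square$
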